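\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\tr}{\operatorname{tr}}

\title{Strict Duality for Poincar\'e Duality Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tradler and Zeinalian showed that the rational chains on a triangulated Poincar\'e duality space $X$ of dimension $d$ carry an $\infty$ duality. We show that their theorem holds over a commutative ring if and only if $2$ is invertible, and we find a sharp range in which the higher homotopies can be removed. If $X$ is simply connected and $d\leq 2p+1$, then the cochains on $X$ over a field of characteristic $p$ are quasi-isomorphic to a finite dimensional symmetric Frobenius algebra. For every prime $p$, this fails for a simply connected closed manifold of dimension $2p+2$. Without simple connectivity it fails in every characteristic, including zero.
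\end{abstract}

\maketitle

\section{Introduction}
\subsection{Introduction}
In \cite{TZ}, Tradler and Zeinalian proved that the rational simplicial chains on a compact, triangulated Poincar\'e duality space $X$ form an A$_\infty$ coalgebra with $\infty$ duality. They were motivated by the cyclic Deligne conjecture, whose original form \cite{TZ1} requires an inner product that is strictly invariant, symmetric and nondegenerate. The cochain algebra $C^\bullet X$ has no such inner product, and the $\infty$ duality takes its place. This leaves two questions. Over which coefficients does an $\infty$ duality exist? And can the higher homotopies be removed by passing to a quasi-isomorphic algebra? We call a finite dimensional differential graded algebra that is quasi-isomorphic to $C^\bullet X$ and has a strict inner product of this kind a \emph{strict model} of $X$.

We first describe what is known. In characteristic zero, there is a minimal A$_\infty$ model with a cyclic inner product, by Kontsevich and Soibelman \cite{KS}; see also Hamilton and Lazarev \cite{HL}. Lambrechts and Stanley \cite{LS} proved, over any field, that a commutative differential graded algebra whose cohomology is a simply connected Poincar\'e duality algebra has a commutative strict model. H\'ajek \cite{H1, H2} has refined their construction and settled their uniqueness conjecture. Thus simply connected spaces have strict models in characteristic zero. In characteristic $p$, one needs a commutative model to begin with. Anick \cite{An} provides one for $r$-connected complexes of dimension $d\leq pr$. For simply connected spaces this gives strict models when $d\leq p$. Also, $r$-connected spaces with $d\leq 3r+1$ are formal over every field; see \cite{BB}.

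For general coefficients, the known dualities are symmetric at most up to homotopy. See Brav and Dyckerhoff \cite{BD} and Holstein and Rivera \cite{HR} for Calabi--Yau structures, and Poirier and Tradler \cite{PT} and Rivera and Takeda \cite{RT} for local constructions. Menichi \cite{Me} showed that the obvious strict model of $S^2$ over $\F_2$ does not give the Chas--Sullivan BV algebra. His result leaves open whether every manifold has some strict model.

Our results are as follows.

\begin{itemize}
\item[i)] The chains on every Poincar\'e duality space over a commutative ring $R$ have an $\infty$ duality if and only if $2$ is invertible in $R$; see Theorem \ref{rings}.

\item[ii)] Let $k$ be a field of characteristic $p$, and let $X$ be a Poincar\'e duality space of dimension $d$ with $H^i(X;k)=0$ for $1\leq i\leq r$, where $r\geq1$. If $d\leq 2pr+1$, then $X$ has a strict model; see Theorem \ref{strict}.

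\item[iii)] For every prime $p$, there is a simply connected closed manifold of dimension $2p+2$ with no strict model in characteristic $p$; see Theorem \ref{sharp}. So the bound $d\leq 2p+1$ for simply connected spaces is optimal.

\item[iv)] Simple connectivity cannot be dropped in any characteristic. A surface of genus at least two has no strict model in positive characteristic, and there is a closed $7$-manifold with no strict model in characteristic zero; see Proposition \ref{surface} and Theorem \ref{zero}.
\end{itemize}

The existence half of i) is the acyclic models argument of \cite{TZ}, run over the integers; the new half is the converse. The models in ii) are associative and need not be commutative. We prove that the bound in ii) is sharp only for $r=1$, and we do not determine which dimensions above $2p+2$ contain counterexamples.

\begin{rem}
Several ingredients have predecessors. Dividing by the radical of a trace, after an acyclic enlargement, is the method of \cite{LS}. The $p$-th power classes in cyclic homology that we use are familiar from Kaledin \cite{Kal}, and their relation to $\beta P^s$ is in the spirit of Kraines \cite{Kr}. The obstruction in iii) is modelled on the $p$-torsion classes of Hesselholt--Rains and Schedler \cite{Sch} in the zeroth Hochschild homology of preprojective algebras. Formality of surface groups in characteristic $p$ is studied in \cite{PQ, CGA}, and we claim no priority for the non-formality of surfaces that follows from iv). Cohomology jump loci are known to obstruct finite dimensional commutative models; see \cite{BW, PS}. In the associative setting a finite dimensional model always exists, and in Theorem \ref{zero} it is the trace that is obstructed.
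\end{rem}

The paper is organized as follows. Section 2 contains the algebra. We show that a trace on a simply connected model can be made nondegenerate, and we introduce the cyclic homology classes and the Massey product that govern the existence of a trace. In Section 3 we apply these to spaces. Appendix \ref{local} gives the acyclic models argument that is used throughout. Appendix \ref{two} treats surfaces.

\section{Algebraic definitions}

\subsection{$\infty$ duality and strict duality}

A \emph{dga} is a $\Z$-graded associative algebra with a differential $\delta$ of degree $+1$. It has a unit unless we say otherwise. Commutators are graded, and signs follow the Koszul rule. For a triangulated space $X$ with ordered vertices, $C^\bullet X$ is the dga of simplicial cochains with the Alexander--Whitney product. A \emph{model} of $X$ over a field $k$ is a dga joined to $C^\bullet(X;k)$ by a zigzag of quasi-isomorphisms. We use the standard fact that two quasi-isomorphic dgas over a field are quotients of a third by acyclic differential ideals.

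Let $A$ be a dga, and let $P=\bigoplus_{n\geq0}A\otimes(sA)^{\otimes n}\otimes A$ be its bar resolution. For $m\geq1$, put
$$K_m(A)=(\underbrace{P\otimes_A\cdots\otimes_AP}_{m})\otimes_{A\otimes A^{op}}A .$$
The group $\Z/m$ acts by rotating the factors, and $A^{\otimes m}$ is an invariant subcomplex. The complex $K_1(A)$ is the Hochschild chain complex. Applying $P\to A$ in all factors but one gives a quasi-isomorphism $K_m(A)\to K_1(A)$. Applying it in all factors gives a $\Z/m$-invariant chain map
\begin{equation}\label{aug}
K_m(A)\to A/[A,A].
\end{equation}

\begin{defn}
Let $A$ be a dga that is free of finite rank over a commutative ring $R$. An \emph{$\infty$ duality} of dimension $d$ is a $\Z/2$-invariant chain map $F:K_2(A)\to R[-d]$ whose restriction to $A\otimes A$ induces a quasi-isomorphism $A\to A^*[-d]$.
\end{defn}

This is the definition of \cite{TZ} for the coalgebra $C=A^*$. Up to suspensions, the dual of $K_2(A)$ is their complex $B^C_CC$, and the rotation is their map $\tau$.

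\begin{defn}
A \emph{closed trace} of dimension $d$ on a dga $A$ over a field $k$ is a chain map $t:A\to k[-d]$ that vanishes on $[A,A]$. It is a \emph{strict duality} if $A$ is finite dimensional and the pairing $t(ab)$ is nondegenerate; in other words, if $(A,t)$ is a symmetric Frobenius dga. A \emph{strict model} is a model with a strict duality.
\end{defn}

By \eqref{aug}, a strict duality is an $\infty$ duality with no higher components. It induces a nondegenerate pairing on cohomology. In particular, the trace of a strict model of a closed oriented manifold is nonzero on the top cohomology group.

\subsection{From traces to strict dualities}

\begin{prop}\label{frob}
Let $A$ be a nonnegatively graded dga of finite type over any field $k$, with $A^0=k$ and $A^1=0$. Let $t$ be a closed trace of dimension $d\geq2$ that induces a nondegenerate pairing on $H^\bullet A$. Then $A$ has a quasi-isomorphism to a dga with a strict duality.
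\end{prop}

\begin{proof}
For $d/2-1\leq i\leq d$, choose a subspace $U^i\subset(A^{d-i})^*$ as follows. If $i>d/2$, take the whole space. If $i\leq d/2$, take a subspace that restricts isomorphically to the dual of the space of coboundaries $\delta A^{d-i-1}$. Place $U^i$ in degree $i$, and let $W=U\oplus\delta U$ be the acyclic complex freely generated by $U=\bigoplus U^i$. Form the square zero extension
$$\hat A=A\oplus(A\otimes W\otimes A).$$
The inclusion $A\to\hat A$ is a quasi-isomorphism. Extend $t$ by
$$t(u\,a)=u(a),\qquad t(\delta u\cdot a)=-(-1)^{|u|}u(\delta a),$$
and by $t(awb)=(-1)^{|a|(|w|+|b|)}t(wba)$ for $w\in W$. This is a closed trace. Its radical $J=\{x: t(x\hat A)=0\}$ is a differential ideal, and $t$ is a strict duality on $B=\hat A/J$. The map $H^\bullet A\to H^\bullet B$ preserves the pairings, so it is injective. We show that it is onto.

Let $i<d/2$. Since $A^1=0$, we have $\hat A^i=A^i\oplus U^i$. Take $x=a+u$ in this space. If $x\in J$, then pairing with $U^{d-i}$ gives $a=0$, and pairing with $A^{d-i}$ then gives $u=0$. Hence $B^i=\hat A^i$. Next suppose that $\delta x\in J$. The space $U^{d-i-1}$ separates the points of $\delta A^i$, so $\delta a=0$. Pairing $\delta u$ with $A^{d-i-1}$ shows that $u$ vanishes on coboundaries, so $u=0$. Thus $\delta\hat A^i$ injects into $B$, and $H^iA\to H^iB$ is onto. Since both sides satisfy Poincar\'e duality, the map is also onto for $i>d/2$.

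It remains to treat $i=n$ when $d=2n$. Put $b=\dim\delta A^{n-1}$, $c=\dim\delta A^n$ and $h=\dim H^nA$. Then $\dim U^n=b$ and $\dim U^{n-1}=c$. Therefore
$$\hat A^n=A^n\oplus\delta U^{n-1}\oplus U^n$$
has dimension $h+2b+2c$. By the previous paragraph, the space $L$ of coboundaries in $B^n$ has dimension $b+c$. The cocycles in $B^n$ form $L^\perp$. Hence $\dim H^nB=\dim B^n-2\dim L\leq h$.
\end{proof}

\subsection{Cyclic homology of free algebras}

Let $I$ be a dga over a field $k$, possibly without unit. Let $CC(I)$ be the total complex, formed with direct sums, of its cyclic bicomplex \cite[Section 2.1]{Lo}. The entries of the bicomplex are the spaces $I^{\otimes n}$, and we call $n$ the \emph{length}. The entry of length $n$ in column $l\geq0$ has homological degree $l+n-1$. The row of length $n$ computes $H_\bullet(\Z/n;I^{\otimes n})$, where the action includes the usual signs.

Write $CC_j$ for the part of homological degree $j$, and $\partial:CC_j\to CC_{j-1}$ for the differential of the bicomplex. It anticommutes with the internal differential $\delta$. An element of $CC_j$ of internal degree $i$ has degree $i-j$. We have $CC_0=I$ and $\partial CC_1=[I,I]$. We write $HC(I)$ for the cohomology of $\partial+\delta$, which is invariant under quasi-isomorphisms. For the free algebra $T^+W=\bigoplus_{n\geq1}W^{\otimes n}$ on a graded space $W$, the calculation of Loday and Quillen \cite[Section 3.1]{Lo} gives a natural isomorphism
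\begin{equation}\label{LQ}
H_j\big(CC(T^+W),\partial\big)\cong\bigoplus_{n\geq1}H_j(\Z/n;W^{\otimes n}).
\end{equation}

Now let $k$ have characteristic $p$, and let $W=kx$ with $|x|=m$ and $\delta x=0$. For $j\geq1$, the summand $n=p$ of \eqref{LQ} is one dimensional. Fix a cycle $\zeta_j\in CC_j(T^+W)$, homogeneous of degree $p$ in $x$, that represents a generator. For a cocycle $a\in I^m$, let $\zeta_j(a)$ be the image of $\zeta_j$ under $x\mapsto a$. It has degree $pm-j$, and it is closed under both $\partial$ and $\delta$.

\begin{lem}\label{zeta}
\begin{enumerate}
\item The class of $\zeta_j(a)$ in $HC(I)$ depends only on the class of $a$, and it is additive in $a$.
\item If $a^2=0$ and $j\leq p-2$, then $\zeta_j(a)=0$.
\item Let $I=ka$, with zero product and differential. If $j\geq p-1$, then $\zeta_j(a)$ has length $p$ and is nonzero in $HC(I)$.
\end{enumerate}
\end{lem}

\begin{proof}
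(1) The maps $x\mapsto x$ and $x\mapsto x+\delta u$ into the free dga on $x,u,\delta u$ are sections of the same quasi-isomorphism. So they agree on $HC$. For additivity, take $W=kx\oplus kx'$. The only words of length $p$ with nontrivial stabilizer are $x^p$ and $x'^p$. Hence the summand $n=p$ of \eqref{LQ} is detected by the two projections $x\mapsto0$ and $x'\mapsto0$. Both kill $\zeta_j(x+x')-\zeta_j(x)-\zeta_j(x')$.

(2) If $a^2=0$, only terms of length $p$ survive. These have homological degree at least $p-1$.

(3) On the parts that are homogeneous of degree $p$ in $x$, the map $CC(T^+(kx))\to CC(ka)$ is onto. Its kernel consists of the rows of length $n<p$. Such a row has homology only in column $0$, so the kernel has no homology in homological degrees $\geq p-1$. The map is therefore injective on homology in these degrees.
\end{proof}

\subsection{An obstruction to traces}\label{obs}

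Let $k$ have characteristic $p$, and put $m=2p-1$. Fix a finite dimensional space $V$ in homological degree $1$, a linear form $q$ on $V\otimes V$, and an element $\omega\in V\otimes V$ with $q(\omega)=1$. Let $T$ be the tensor algebra on the sum of $m$ copies $V_1,\dots,V_m$ of $V$, and let $\omega_i\in V_i\otimes V_i$ be the copies of $\omega$. A \emph{word} is a product of letters, each of which lies in some $V_i$.

For a word of length $2p$, set
$$\phi(v_1\cdots v_{2p})=\prod_{j=1}^pq(v_{2j-1}\otimes v_{2j})$$
if there are distinct indices $i_1,\dots,i_p$ with $v_{2j-1},v_{2j}\in V_{i_j}$ for all $j$. On all other words, set $\phi=0$. Define
$$\tr(v_1\cdots v_{2p})=\phi(v_1\cdots v_{2p})-\phi(v_2\cdots v_{2p}v_1),$$
and let $\tr$ vanish in other degrees. Since $\phi$ is invariant under rotation by two places, $\tr$ vanishes on graded commutators. Let $\Pi$ be the quotient of $T$ by the ideal $\{u:\tr(uT)=0\}$. Finally, put
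$$\sigma_j=\sum_{i_1<\dots<i_j}\omega_{i_1}\cdots\omega_{i_j}.$$

\begin{lem}\label{Pi}
\begin{enumerate}
\item The spaces $V_i^{\otimes3}$ and $\ker q\subset V_i^{\otimes2}$ vanish in $\Pi$.
\item We have $\sigma_j=0$ in $\Pi$ for $1\leq j<p$, and $\tr(\sigma_p)=1$.
\item We have $\tr(w^2)=0$ for every word $w$.
\end{enumerate}
\end{lem}

\begin{proof}
A word with three letters from the same $V_i$ is killed by $\phi$, as are its rotations. So $V_i^{\otimes3}$ vanishes. For $u\in V_i^{\otimes2}$ and any word $w$, we have $\tr(uw)=\phi(uw)$. Indeed, in the rotated word the first and last letters lie in $V_i$ and belong to different pairs. This proves (1), and it shows that $\tr(\sigma_jw)=\phi(\sigma_jw)$.

The last number is zero unless $w$ consists of $p-j$ pairs with distinct indices. In that case it is the product of the values of $q$ on these pairs, times
$$\binom{m-(p-j)}{j}=\binom{p-1+j}{j}.$$
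This coefficient is $0$ modulo $p$ for $1\leq j<p$, and it is $1$ modulo $p$ for $j=p$. This proves (2).

For (3), we may assume that $w$ has length $p$. In any rotation of $w^2$, the letters in places $1$ and $p+1$ agree and belong to different pairs.
\end{proof}

So $\Pi$ is finite dimensional, it lies in homological degrees $0,\dots,2p$, and $\tr$ identifies $\Pi_{2p}$ with $k$. We regard $\Pi_i$ as having degree $-i$, and write $\Pi_+=\bigoplus_{i>0}\Pi_i$. For a dga $A$, call an element $\theta\in\Pi_+\otimes A$ of degree $1$ \emph{almost flat} if its curvature $\kappa=\delta\theta+\theta^2$ lies in $\Pi_{2p}\otimes A$. The Bianchi identity $\delta\kappa=[\kappa,\theta]$ then shows that
$$o(\theta)=(\tr\otimes1)(\kappa)\in A^{2p+2}$$
is a cocycle. Its class is a matric Massey product in the sense of \cite{May}.

\begin{prop}\label{vanish}
Let $\theta\in\Pi_+\otimes A$ be almost flat. Let $B$ be quasi-isomorphic to $A$, and let $t$ be a closed trace of dimension $2p+2$ on $B$. Then $t$ vanishes on the class that corresponds to $[o(\theta)]$.
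\end{prop}

\begin{proof}
Write $A$ and $B$ as quotients of a dga $E$ by acyclic ideals, with $A=E/J$. Lift $\theta$ to $E$. For $i<2p$, the component $\kappa_i$ of the curvature of the lift lies in $\Pi_i\otimes J$. If one of these is nonzero, then the lowest one is a cocycle by the Bianchi identity. So it equals $\delta\eta$ for some $\eta\in\Pi_i\otimes J$, and subtracting $\eta$ from the lift removes it. After finitely many steps the lift is almost flat. Projecting to $B$, we may assume that $A=B$.

Write $\theta=\sum w_\alpha\otimes b_\alpha$, where the $w_\alpha$ are words. The form $\tr\otimes t$ is a closed trace on $\Pi\otimes B$, so it kills $\delta\theta$. In $\theta^2$, the mixed terms form graded commutators, because the summands of $\theta$ are odd. The square terms are killed by Lemma \ref{Pi}(3).
\end{proof}

\section{Topological constructions}

A \emph{Poincar\'e duality space over $R$} of dimension $d$ is a compact, connected, triangulated space $X$ with a cycle $\mu\in C_d(X;R)$ such that the cap product with $\mu$ is a quasi-isomorphism. For a simplicial set $Y$, we write $S^\bullet Y$ for the dga of unnormalized cochains. It contains the normalized cochains as a quasi-isomorphic subalgebra.

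\subsection{Construction of an $\infty$ duality}

\begin{thm}\label{rings}
Let $R$ be a commutative ring. If $2$ is invertible in $R$, then $C^\bullet(X;R)$ has an $\infty$ duality for every Poincar\'e duality space $X$ over $R$. If $2$ is not invertible, then $C^\bullet(\Sigma;R)$ has no $\infty$ duality of dimension $2$ for any closed oriented surface $\Sigma$ of genus at least two.
\end{thm}

\begin{proof}
Apply Proposition \ref{acyclic} over $\Z$ to the functor $K_2$. We obtain a natural chain map $\rho:K_2(S^\bullet Y)\to S^\bullet Y$. Restrict it to $K_2(C^\bullet X)$, tensor with $R$, and evaluate on $\mu$. This gives a chain map $F^0:K_2(C^\bullet(X;R))\to R[-d]$. Let $\tau$ be the rotation. By the uniqueness in Proposition \ref{acyclic}, both $\rho$ and $\rho\tau$ restrict on $S^\bullet Y\otimes S^\bullet Y$ to maps homotopic to the cup product. So $F=\frac12(F^0+F^0\tau)$ is invariant, and its lowest component is homotopic to the cap product with $\mu$.

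If $2$ is not invertible, then $R$ has a residue field $k$ of characteristic $2$. An $\infty$ duality on $C^\bullet(\Sigma;R)$ would induce one on $C^\bullet(\Sigma;k)$. By Proposition \ref{surface}, it would pair $H^2$ trivially with $H^0$, which is impossible.
\end{proof}

\begin{rem}
The map $F$ is local in the sense of \cite{TZ}, since $\rho$ is natural. Proposition \ref{surface} applies to every model of $\Sigma$, and symmetric inner products pull back along A$_\infty$ morphisms. So the second assertion is unchanged if one replaces the Alexander--Whitney structure by an equivalent A$_\infty$ structure.
\end{rem}

\subsection{Construction of a strict duality}

Work over a prime field $k$. Applying Proposition \ref{acyclic} to the functor $CC$ gives a natural chain map
$$\rho:CC(S^\bullet Y)\to S^\bullet Y.$$
By uniqueness, its restriction to $CC_0=S^\bullet Y$ is homotopic to the identity.

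\begin{lem}\label{bock}
Let $k=\F_p$, let $m\geq2$, and let $1\leq j\leq p-2$. For every $a\in H^m(Y;\F_p)$, the class $\rho\zeta_j(a)$ lies in the image of the Bockstein $\beta$.
\end{lem}

\begin{proof}
Here $p$ is odd. By Lemma \ref{zeta}(1), $a\mapsto\rho\zeta_j(a)$ is an additive cohomology operation. So it is given by a primitive class of degree $pm-j$ on $K(\F_p,m)$. By Cartan's theorem \cite{Ca}, $H^\bullet K(\F_p,m)$ is the free graded commutative algebra on the primitive classes $\Theta\iota_m$. Here $\Theta$ is $1$, or $\beta$, or an admissible monomial $\beta^\epsilon P^s\Theta'$ with
\begin{equation}\label{excess}
2s\leq m-1+\deg\Theta'.
\end{equation}
The primitives are spanned by these generators and their iterated $p$-th powers. No $p$-th power has degree less than $pm$. So the operation is a linear combination $\sum c_\Theta\Theta$ of such monomials.

Consider the class $a=e\times\iota_{m-1}$ on $S^1\times K(\F_p,m-1)$, where $e$ generates $H^1S^1$. The cochains on this product are quasi-isomorphic to $H^\bullet S^1\otimes S^\bullet K(\F_p,m-1)$, where $a$ has a representative of square zero. By Lemma \ref{zeta}(2), the operation vanishes on $a$. It follows that $\sum c_\Theta\Theta\iota_{m-1}=0$.

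If equality holds in \eqref{excess}, then $\Theta\iota_{m-1}$ is a $p$-th power or zero. The remaining monomials give distinct free generators of $H^\bullet K(\F_p,m-1)$. So $c_\Theta=0$ unless equality holds in \eqref{excess}. In that case $\Theta\iota_m$ has degree $2ps+1+\epsilon$. This degree equals $pm-j$, which is not $1$ modulo $p$. Hence $\epsilon=1$.
\end{proof}

\begin{thm}\label{strict}
Let $X$ be a Poincar\'e duality space of dimension $d$ over a field $k$. Suppose that $H^i(X;k)=0$ for $1\leq i\leq r$, where $r\geq1$. If $k$ has characteristic zero, or if $k$ has characteristic $p$ and
$$d\leq 2pr+1,$$
then $X$ has a strict model over $k$.
\end{thm}

\begin{proof}
We may assume that $d\geq2$ and, by extension of scalars, that $k$ is a prime field. We first take $k=\F_p$.

\emph{Step 1: a free model.} By Kadeishvili's theorem \cite{Kad}, the reduced cohomology $\tilde H$ of $X$ has an A$_\infty$ structure $\{m_n\}_{n\geq2}$ that is quasi-isomorphic to the reduced cochains. The cobar construction $A$ of its bar construction is a dga with a quasi-isomorphism $A\to S^\bullet X$. Fix a homogeneous basis of $\tilde H$. The algebra $A$ is free on the \emph{blocks}
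$$[a_1|\cdots|a_n],\qquad n\geq1,\qquad\text{of degree }1+\sum(|a_i|-1),$$
whose \emph{letters} $a_i$ are basis elements. The differential either splits a block in two, or applies some $m_n$ to consecutive letters of a block. A one letter block $[a]$ is a cocycle that represents $a$.

The \emph{weight} of a monomial is its number of letters. Its \emph{defect} is the number of letters minus the number of blocks, which is nonnegative. The differential does not raise the weight, and it lowers the defect by at least one. A nonconstant monomial of weight $w$ has degree at least $wr+1$. In particular, $A$ is of finite type, $A^0=k$, and $A^1=0$.

Let $y$ be the basis element of $\tilde H^d$, and let $I$ be the augmentation ideal of $A$. We claim that
\begin{equation}\label{claim}
[y]\notin\delta I+[I,I].
\end{equation}
If so, $A$ has a closed trace with $t([y])=1$, and Proposition \ref{frob} finishes the proof. We suppose that \eqref{claim} fails, and derive a contradiction.

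\emph{Step 2: a relation in cyclic homology.} Weight and defect extend to gradings of $CC(I)$, and $\partial$ preserves both. By assumption,
$$[y]=\delta c_0+\partial c_1,\qquad c_0\in CC_0,\quad c_1\in CC_1.$$
The degree of $c_0$ is $d-1\leq2pr$. So $c_0$ has weight at most $2p-1$ and defect at most $2p-2$. Discarding the other homogeneous components, we may assume that $c_1$ has weight at most $2p-1$ and defect at most $2p-3$.

Now let $j\geq1$, and consider \eqref{LQ} in weights at most $2p-1$. Only the summand $n=p$ contributes. In it, only the $p$-th powers of blocks contribute, since all other orbits are free. The weight bound forces such a block to have one letter. So in these weights the $\partial$-homology of $CC_j(I)$ is spanned by the cycles $\zeta_j([a])$.

We construct elements $c_j\in CC_j$, of weight at most $2p-1$ and defect at most $2p-2-j$, such that
$$\delta c_j+\partial c_{j+1}=-\varepsilon_j\qquad(j\geq1),$$
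where $\varepsilon_j$ is a linear combination of the $\zeta_j([a])$. Suppose that $c_j$ has been found. Applying $\delta$ to the preceding equation gives $\delta\partial c_j=0$, since $[y]$ and the $\varepsilon_i$ are $\delta$-closed. So $\delta c_j$ is a $\partial$-cycle of defect at most $2p-3-j$, and $c_{j+1}$ and $\varepsilon_j$ exist. The bound on the defect gives $\delta c_{2p-2}=0$, so the process stops there.

The sum of the equations is $(\partial+\delta)\sum c_j=[y]-\sum_{j=1}^{2p-3}\varepsilon_j$. All terms have degree $d$. So in $HC(I)$ we have
\begin{equation}\label{rel}
[y]=\sum_a\lambda_a\,\zeta_{j(a)}([a]),\qquad j(a)=p|a|-d,
\end{equation}
where the sum runs over the basis elements $a$ with $1\leq j(a)\leq2p-3$.

\emph{Step 3: the terms with $j(a)\geq p-1$.} For every $a$ in \eqref{rel},
$$p|a|\leq(2pr+1)+(2p-3)<p(2r+2),$$
so $|a|\leq2r+1$. The values of $m_n$ have degree at least $nr+2\geq2r+2$. Hence $[a]$ does not occur in the differential of any monomial. So there is a map of dgas $I\to ka$, to the algebra with zero product and differential, that sends $[a]$ to $a$ and all other monomials to zero.

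The complex $CC(ka)$ is a direct sum according to length. The left side of \eqref{rel} maps into length $1$, and the right side maps to $\lambda_a\zeta_{j(a)}(a)$. If $j(a)\geq p-1$, then Lemma \ref{zeta}(3) gives $\lambda_a=0$.

\emph{Step 4: the remaining terms.} Map \eqref{rel} to $HC(S^\bullet X)$ and apply $\rho$. The left side becomes $y$. By Step 3 and Lemma \ref{bock}, the right side is zero or lies in $\beta H^{d-1}(X;\F_p)$. But $H^{d-1}(X;\F_p)$ is dual to $H^1(X;\F_p)=0$. So $y=0$, which is a contradiction.

For $k=\mathbb Q$, the groups \eqref{LQ} vanish for all $j\geq1$. Step 2 then goes through with $\varepsilon_j=0$ and without any bound on the weight. It stops because the defect decreases. Thus $[y]=0$ in $HC(I)$, and applying $\rho$ gives the same contradiction.
\end{proof}

\begin{rem}
In characteristic zero, the theorem is contained in \cite{LS}. Suppose that $X$ is simply connected and $B$ is a strict model. By Jones \cite{J}, the Hochschild cohomology of $B$ is the shifted homology of the free loop space $LX$. So the strict form of the BV construction of \cite{T} applies to $H_{\bullet+d}(LX;k)$ in the range of the theorem. We do not claim that it gives the Chas--Sullivan structure; the example in \cite{Me} shows that it need not.
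\end{rem}

\subsection{Sharpness of the bound}

\begin{thm}\label{sharp}
For every prime $p$, there is a simply connected, closed, smooth manifold $M$ of dimension $2p+2$ with the following property. Over a field of characteristic $p$, every closed trace on every model of $M$ vanishes on $H^{2p+2}$. In particular, $M$ has no strict model.
\end{thm}

\begin{proof}
We use coefficients in $\F_p$. Let $\mathcal F=SU(p+1)/T^p$ be the flag manifold. It is simply connected and has only even cells. The standard map $\Sigma\CP^p\to SU(p+1)$ is an isomorphism on $\pi_3$. Its adjoint gives a map
$$g:\CP^p\to\Omega SU(p+1)\to\Omega\mathcal F.$$
Since $\Omega\mathcal F\simeq T^p\times\Omega SU(p+1)$, the class $g_*[\CP^1]\in H_2(\Omega\mathcal F)$ is nonzero.

Let $Z$ be the wedge of $m=2p-1$ copies of $\mathcal F$, and let $g_i:\CP^p\to\Omega Z$ be the copies of $g$. Let $Y$ be the reduced mapping cone of the map $\Sigma\CP^p\to Z$ adjoint to the pointwise product $g_1\cdots g_m$. This is a simply connected finite complex with only even cells.

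\emph{Step 1: a model for $\Omega Y$.} Let $\mathcal A$ be the Adams--Hilton model \cite{AH} of the chains on $\Omega\mathcal F$. It is a free algebra on generators of odd homological degree. Let $V$ be its part of degree $1$, so that its part of degree $2$ is $V\otimes V$. Choose cycles $b_j\in\mathcal A$ that represent $g_*[\CP^j]$, with $b_0=1$, and put $\omega=b_1$. Since $\omega$ is not a boundary, there is a linear form $q$ on $V\otimes V$ that vanishes on boundaries and has $q(\omega)=1$. Let $\Pi$ be the algebra of Section \ref{obs} for these data.

The model of $\Omega Z$ is the free product $\mathcal A_1*\cdots*\mathcal A_m$ of $m$ copies of $\mathcal A$. Adams' cobar construction \cite{Ad} preserves pushouts and takes inclusions to free extensions. So the chains on $\Omega Y$ are the homotopy pushout of the dgas
$$C_\bullet(\Omega Z)\leftarrow C_\bullet(\Omega\Sigma\CP^p)\to\F_p.$$
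By the Bott--Samelson theorem, the middle term is quasi-isomorphic to the free algebra on the classes $[\CP^j]$, $1\leq j\leq p$, with zero differential. The diagonal sends $[\CP^j]$ to $\sum_l[\CP^l]\otimes[\CP^{j-l}]$. Therefore $\Omega Y$ has the model $Q$ obtained from $\mathcal A_1*\cdots*\mathcal A_m$ by freely adjoining generators $z_1,\dots,z_p$, with $|z_j|=2j+1$ and differential
$$Dz_j=\sum_{j_1+\dots+j_m=j}b_{1,j_1}\cdots b_{m,j_m}.$$
Here $b_{i,l}$ is the copy of $b_l$ in $\mathcal A_i$.

\emph{Step 2: an almost flat element.} Define an algebra map $h:Q\to\Pi$ by sending the degree $1$ part of $\mathcal A_i$ identically to $V_i$, and all other generators to zero. By Lemma \ref{Pi}(1), $h$ kills the boundaries of $\mathcal A_i$ and all its elements of degree at least $3$. So $h(Dz_j)=\sigma_j$.

By Lemma \ref{Pi}(2), $hD$ vanishes on all generators except $z_p$, and $\tr h(Dz_p)=1$. It follows that $hD$ takes values in $\Pi_{2p}$ and vanishes on decomposables. Thus $\tr hD$ is a nonzero linear form on the indecomposables of $Q$. These all have odd degree, so their differential is zero, and the form is nonzero in cohomology.

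Let $C$ be the normalized chains on a simplicial set with trivial $1$-skeleton that is equivalent to $Y$. Choose a quasi-isomorphism $f:\Omega C\to Q$ from the cobar construction. The restriction of $hf$ to the generators of $\Omega C$ is an element $\theta\in\Pi_+\otimes C^*$ of degree $1$. By the definition of the cobar differential, its curvature is, up to sign, the restriction of $hDf$ to the generators. So $\theta$ is almost flat, and $\pm o(\theta)$ is the pullback of $\tr hD$ to the indecomposables of $\Omega C$. A quasi-isomorphism of connected free dgas induces a quasi-isomorphism on indecomposables. Hence
$$0\neq[o(\theta)]\in H^{2p+2}(Y;\F_p).$$

\emph{Step 3: the manifold.} Since $Y$ has only even cells, its Atiyah--Hirzebruch spectral sequence for complex bordism collapses. So $H_{2p+2}(Y;\F_p)$ is spanned by the images of fundamental classes of closed oriented manifolds. Choose a map $M\to Y$ from such a manifold on which $[o(\theta)]$ evaluates nontrivially. Since $Y$ is simply connected and $2p+2\geq4$, surgeries on points and circles make $M$ connected and simply connected without changing its class in $Y$.

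The pullback of $\theta$ to $M$ is almost flat, and its class $[o(\theta)]$ generates $H^{2p+2}(M;\F_p)$. This persists under extension of scalars, and Proposition \ref{vanish} applies.
\end{proof}

\begin{rem}
The manifold $M$ is not formal over $\F_p$, since its cohomology would otherwise be a strict model. For $p=2$ it is a simply connected $6$-manifold, and all of these are formal over $\mathbb Q$ by Miller's theorem \cite{Mi}.
\end{rem}

\subsection{The fundamental group in characteristic zero}

In characteristic zero, a model with a closed trace that integrates the top class always exists. For a smooth manifold and real coefficients, the de Rham algebra is one. We show that it cannot always be chosen finite dimensional.

Put $n=7$, and let
$$\Delta=(x_1+\dots+x_n-n)\prod_{i=1}^n(x_i-1)\in\Z[x_1^{\pm1},\dots,x_n^{\pm1}]=\Z[\Z^n].$$
Attach a trivial $2$-handle to the top of $T^n\times[0,1]$. The new boundary $T^n\#(S^2\times S^{n-2})$ is stably parallelizable, and its $\pi_2$ is free over $\Z[\Z^n]$ on the class $[S^2]$. Attach a $3$-handle along an embedded sphere in the class $\Delta\cdot[S^2]$. Let $N$ be the resulting cobordism, and let $X$ be its upper boundary. Compare \cite{W} for complexes with prescribed jump loci.

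The cobordism $N$ is obtained from $X$ by attaching handles of index $5$ and $6$. So $\pi_1X=\Z^n$, and the classifying map $X\to T^n$, which extends over $N$, has degree one.

Let $\chi$ be a nontrivial character of $\Z^n$ with values in a field. The torus is acyclic with coefficients in $\chi$. So $H_\bullet(N;\chi)$ lies in degrees $2$ and $3$, and it vanishes exactly when $\Delta(\chi)\neq0$. Dually, $H_\bullet(N,X;\chi)$ lies in degrees $5$ and $6$, and it vanishes exactly when $\Delta(\chi^{-1})\neq0$. The exact sequence of the pair and Poincar\'e duality give
\begin{equation}\label{jump}
H^\bullet(X;\chi)\neq0\iff\Delta(\chi)\Delta(\chi^{-1})=0.
\end{equation}

\begin{thm}\label{zero}
Over a field $k$ of characteristic zero, every closed trace on a finite dimensional model of $X$ vanishes on $H^7$. In particular, $X$ has no strict model.
\end{thm}

\begin{proof}
Let $B$ be a finite dimensional model, and let $t$ be a closed trace that is nonzero on $H^n$. A power series is \emph{algebraic} if it is algebraic over the field of rational functions in its variables. We use the standard facts that algebraic series form a ring, and that this ring is closed under inverting units, differentiation, substitution, and the implicit and inverse function theorems.

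\emph{Step 1: the universal character.} Let $A=C^\bullet(X;k)$, and let $\mathcal O=k[[x_1-1,\dots,x_n-1]]$, with maximal ideal $\mathfrak m$. Choose integral $1$-cocycles $\alpha_i$ that represent the standard basis of $H^1(X;\Z)$. The cochain $\theta$ whose value on an edge $e$ is $\prod x_i^{\alpha_i(e)}-1$ satisfies $\delta\theta+\theta^2=0$.

Take a second set of variables $x'$. Let $A(x,x')$ be the space $A[[x-1,x'-1]]$ with the differential
$$a\mapsto\delta a+\theta(x)a-(-1)^{|a|}a\,\theta(x').$$
This is the cochain complex of $X$ with coefficients in the character $x/x'$, and the product of $A$ gives the cup product with local coefficients. In particular, the cohomology algebra of $A(x,x)$ is $H^\bullet(X;\mathcal O)$. Put $\partial_i=x_i\,\partial/\partial x_i$. Then the cocycle $\partial_i\theta$ represents $[\alpha_i]$.

Write $A$ and $B$ as quotients of a dga $E$ by acyclic ideals. Lift $\theta$ to $E$ order by order, as in Proposition \ref{vanish}, and project it to $B$. We obtain $b\in B^1\otimes\mathfrak m$ with $\delta b+b^2=0$, and complexes $E(x,x')$ and $B(x,x')$. The kernels of the maps from $E(x,x')$ to $A(x,x')$ and $B(x,x')$ are contractible, by perturbation of a contraction. So these maps are homotopy equivalences over $k[[x-1,x'-1]]$, and they remain so after any change of base. They respect products, and the class of $\partial_ib$ corresponds to that of $\partial_i\theta$.

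Choose cocycles $h_i\in B^1$ that represent the $[\alpha_i]$, and a complement $L$ to the cocycles in $B^1$. Gauge transformations by $1+B^0\otimes\mathfrak m$ preserve all of the above, as well as $t$. Using them, we arrange order by order that
$$b=\sum c_ih_i+b',\qquad c_i\in\mathfrak m,\quad b'\in L\otimes\mathfrak m.$$
Then $c_i\equiv x_i-1$ modulo $\mathfrak m^2$, so the $c_i$ are coordinates on $\mathcal O$. Project the equation $\delta b+b^2=0$ to $\delta B^1\cong L$. By the implicit function theorem, the coefficients of $b$ are algebraic series in $c$.

\emph{Step 2: the jump loci are algebraic in $c$.} Consider the smooth formal hypersurfaces
$$Z_i=\{x_i=x_i'\},\qquad Z_0=\Big\{\sum x_i/x_i'=n\Big\}.$$
By \eqref{jump}, $B(x,x')$ is acyclic over the fraction field of $k[[c,c']]$, but not over the function field of any of these hypersurfaces. So on each of them some nonzero minor of the differential vanishes. This minor is algebraic in $(c,c')$. The constant term of its minimal polynomial, with denominators cleared, is a nonzero polynomial in $(c,c')$ that vanishes on the hypersurface. It follows that the hypersurface is the graph of an algebraic series. Let $f_i(c,c')$ be the resulting algebraic equation for $Z_i$, where $0\leq i\leq n$.

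\emph{Step 3: the $x_i$ are algebraic in $c$.} Let $1\leq i\leq n$. The curve on which $x_j=1$ for all $j\neq i$ is cut out by the series $f_j(c,0)$ with $1\leq j\leq n$ and $j\neq i$. So it has an algebraic parametrization $c=\gamma_i(u)$. Along it, $x_i=\xi_i(u)$ for a power series $\xi_i$ with $\xi_i(0)=1$ and $\dot\xi_i(0)\neq0$. Solving $f_i(c,\gamma_i(u))=0$ for $u$ gives an algebraic series $u_i(c)$ with $x_i=\xi_i(u_i)$. The $u_i$ are again coordinates. It suffices to show that each $\xi_i$ is algebraic.

Write $f_0$ in the coordinates $(u,u')$. For $i\neq j$, on $Z_0$ we have
\begin{equation}\label{gauss}
\frac{\partial f_0/\partial u_i}{\partial f_0/\partial u_j}=\frac{\dot\xi_i(u_i)/\xi_i(u_i')}{\dot\xi_j(u_j)/\xi_j(u_j')},
\end{equation}
and the left side is algebraic. The diagonal $u'=u$ lies in $Z_0$. Restricting \eqref{gauss} to it and then setting $u_j=0$ shows that $\ell_i=\dot\xi_i/\xi_i$ is algebraic.

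Next, restrict \eqref{gauss} to the curve in $Z_0$ on which $u'=0$ and $u_l=0$ for $l\neq i,j$. On this curve, $u_j$ is an algebraic series in $u_i$, and $\xi_j(u_j)=2-\xi_i(u_i)$. The right side of \eqref{gauss} becomes
$$\frac{\ell_i(u_i)}{\ell_j(u_j)}\cdot\frac{\xi_i(u_i)}{2-\xi_i(u_i)}.$$
So $\xi_i$ is algebraic. By the inverse function theorem, the coefficients of $b$ are algebraic over $k(x_1,\dots,x_n)$.

\emph{Step 4: the trace is constant.} Since $t$ is a closed trace, it is a chain map on $B(x,x)$. On $H^n(X;\mathcal O)$ it equals $g(x)$ times evaluation on $[X]$, for a unit $g\in\mathcal O$. Work over the function field of $Z_i$, where $i\geq1$. By \eqref{jump} and Poincar\'e duality, there are homogeneous classes $v\in H^\bullet(X;x/x')$ and $w\in H^\bullet(X;x'/x)$ with $\langle vw,[X]\rangle\neq0$.

The cup product is graded commutative, and $t(vw)=(-1)^{|v||w|}t(wv)$. Comparing the two gives $g(x)=g(x')$ on $Z_i$. So $g$ depends only on $x_i$. This holds for every $i$, and therefore $g$ is a nonzero constant.

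\emph{Step 5: a residue.} Since $X\to T^n$ has degree one, we obtain
$$\sum_{\pi\in S_n}\operatorname{sgn}(\pi)\,t(\partial_{\pi(1)}b\cdots\partial_{\pi(n)}b)=\pm n!\,g.$$
The left side equals $\sum_i\partial_i\psi_i$, where
$$\psi_i=\sum_{\pi(1)=i}\operatorname{sgn}(\pi)\,t(b\,\partial_{\pi(2)}b\cdots\partial_{\pi(n)}b),$$
because the terms with second derivatives cancel. By Step 3, the $\psi_i$ lie in a finite extension of $k(x_1,\dots,x_n)$. The field trace commutes with the $\partial_i$. Applying it, we find rational functions $\psi_i'$ such that $\sum\partial_i\psi_i'$ is a nonzero constant. But in the field $k((x_1))\cdots((x_n))$ of iterated Laurent series, every $\partial_i\psi_i'$ has constant term zero. This is a contradiction.
\end{proof}

\appendix

\section{Local construction of chain maps}\label{local}

The following is the method of acyclic models, in the form that we need. It plays the role of the local inductive construction in \cite{TZ} and in Sullivan's appendix to that paper.

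\begin{proposition}\label{acyclic}
Let $R$ be $\Z$ or a field, and let $G$ be a functor from dgas over $R$ to cochain complexes. Suppose that $H^iG(R)=0$ for $i>0$, and that $H^0G(R)$ is free on a class $1$. Suppose also that each $G(S^\bullet\Delta^n)$ is degreewise free, and that the unit induces a quasi-isomorphism $G(R)\to G(S^\bullet\Delta^n)$. Then there is a chain map
$$\rho:G(S^\bullet Y)\to S^\bullet Y,$$
natural in the simplicial set $Y$, that takes $1$ to $1$. It is unique up to natural chain homotopy.
\end{proposition}

\begin{proof}
Let $L(n)=\operatorname{Hom}(G(S^\bullet\Delta^n),R)$, graded homologically, with differential $D$. By the universal coefficient theorem, $L(n)$ has homology $R$ in degree $0$, and none in positive degrees. The cofaces $d^i:L(n-1)\to L(n)$ induce the identity on $H_0$.

By the Yoneda lemma, a natural chain map is a sequence of elements $\rho_n\in L(n)$ of degree $n$ such that
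$$D\rho_0=0,\qquad D\rho_n=\sum_i(-1)^id^i\rho_{n-1}.$$
Choose a cycle $\rho_0$ with value $1$ on the class $1$. Inductively, the right side of the second equation is a cycle of degree $n-1$. It is a boundary for $n\geq2$ by acyclicity, and for $n=1$ because the two cofaces agree on $H_0$. So $\rho_n$ exists.

For two solutions, $\rho_0-\rho_0'$ is a boundary. The same induction then gives elements of $L(n)$ of degree $n+1$ that form a natural homotopy.
\end{proof}

The hypotheses hold for $G(A)=A^{\otimes m}$ and for $K_m(A)$. Over a field they also hold for $CC(A)$, and for the homotopy orbits of $\Z/m$ on $A^{\otimes m}$ and on $K_m(A)$.

\section{The two dimensional case}\label{two}

\begin{proposition}\label{surface}
Let $\Sigma$ be a closed oriented surface of genus $g\geq2$, and let $A$ be a model of $\Sigma$ over a field $k$ of characteristic $p$. Let $y\in A^2$ be a cocycle that generates $H^2$. Then every $\Z/p$-invariant chain map $F:K_p(A)\to k[-2]$ vanishes on $y\otimes1\otimes\dots\otimes1$. In particular, every closed trace on $A$ vanishes on $y$, and $\Sigma$ has no strict model.
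\end{proposition}

\begin{proof}
We first show that $K_1(A)$ has no cohomology above degree $2$, and that its cohomology in degree $2$ is spanned by $y$. Filtering by tensor length reduces this to the same statement for the algebra $H=H^\bullet\Sigma$.

The quadratic dual of $H$ is
$$\Lambda=k\langle x_1,y_1,\dots,x_g,y_g\rangle\Big/\Big(\sum_i(x_iy_i-y_ix_i)\Big).$$
The words that do not contain $y_gx_g$ form a basis of $\Lambda$, and both algebras are Koszul. So $K_1(H)$ is quasi-isomorphic to the Koszul complex $H\otimes\Lambda^*$, in which the graded dual $\Lambda^*$ has degree $0$. This complex lies in degrees $0$, $1$ and $2$. The map $H^1\otimes\Lambda^*\to H^2\otimes\Lambda^*$ is dual to the map that takes commutators with the generators. So the cohomology in degree $2$ is dual to the centre of $\Lambda$.

Since $g\geq2$, multiplication by $x_1$ or $y_1$ on either side preserves our basis. Hence a central element, written in this basis, commutes with $x_1$ and $y_1$ in the free algebra. It is therefore a scalar. This proves the statement about $K_1(A)$.

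Let $\mathcal W$ be the periodic free resolution of $k$ over $k[\Z/p]$, with generators $e_j$ of degree $-j$. Put $G(A)=\mathcal W\otimes_{\Z/p}K_p(A)$. Since $K_p(A)\simeq K_1(A)$, the spectral sequence
$$H_j\big(\Z/p;H^iK_p(A)\big)\Longrightarrow H^{i-j}G(A)$$
shows that $H^2G(A)$ is spanned by the class of $e_0\otimes(y\otimes1\otimes\dots\otimes1)$. Thus, for some $\lambda\in k$,
\begin{equation}\label{lambda}
[e_{2p-2}\otimes y^{\otimes p}]=\lambda\,[e_0\otimes(y\otimes1\otimes\dots\otimes1)].
\end{equation}

We claim that $\lambda\neq0$. Both classes depend only on the class of $y$, and they are preserved by quasi-isomorphisms. So we may take $A=S^\bullet\Sigma$, with $y$ defined over $\F_p$. Let $\rho:G(S^\bullet Y)\to S^\bullet Y$ be given by Proposition \ref{acyclic}. By uniqueness, its restriction to $\mathcal W\otimes_{\Z/p}(S^\bullet Y)^{\otimes p}$ is homotopic to the map that defines Steenrod's operations \cite[Chapter VII]{SE}. So $\rho$ takes the left side of \eqref{lambda} to a nonzero multiple of $P^0[y]=[y]$, where $P^0$ means $Sq^0$ if $p=2$. This proves the claim.

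An invariant chain map $F$, combined with the augmentation of $\mathcal W$, gives a chain map $G(A)\to k[-2]$ that vanishes on $e_j\otimes K_p(A)$ for $j>0$. Evaluating it on \eqref{lambda} gives $F(y\otimes1\otimes\dots\otimes1)=0$. The assertion about traces follows from \eqref{aug}.
\end{proof}

\end{document}
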